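# Sharp representation stability for the pure string motion groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that $H^k(P\Sigma_n;\mathbb Q)$ is uniformly representation stable for $n\ge 4k$, under both the hyperoctahedral group $W_n$ and the symmetric group $S_n$. We show that the sharp ranges are $n\ge 3k$ and $n\ge 3k+1$, respectively. We also find the sharp range for the irreducibles of each given weight. For every individual irreducible of weight at most $k$, we find the exact $n$ at which its multiplicity stabilizes. Finally, we compute the character polynomials in all degrees.

## 1. Introduction

Let $\Sigma_n$ be the group of motions of $n$ unlinked circles in $\mathbb R^3$, and let $P\Sigma_n$ be its pure subgroup. The quotient $W_n=(\mathbb Z/2)^n\rtimes S_n$ acts on $H^k_n:=H^k(P\Sigma_n;\mathbb Q)$. Stability statements below concern a fixed $k\ge1$.

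For a partition $\lambda$, write $\lambda'$ for its conjugate and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. A pair of partitions $\nu=(\alpha,\beta)$ has *weight* $|\nu|=|\alpha|+|\beta|$. For $n\ge|\nu|+\alpha_1$, let $V(\nu)_n$ be the irreducible $W_n$-representation indexed by $((n-|\nu|,\alpha_1,\alpha_2,\dots),\beta)$. For a single partition $\nu$ and $n\ge|\nu|+\nu_1$, let $V(\nu)_n$ be the irreducible $S_n$-representation indexed by $(n-|\nu|,\nu_1,\nu_2,\dots)$.

In either case, let $m^k_n(\nu)$ be the multiplicity of $V(\nu)_n$ in $H^k_n$, taken to be $0$ when $V(\nu)_n$ is undefined. It is nondecreasing in $n$ (Lemma 5). We say that $\nu$ *occurs in degree $k$* if this multiplicity is eventually nonzero. Its *onset* $N_k(\nu)$ is then the least $n$ at which the multiplicity has its final value.

### Previous results

Wilson [W1] proved uniform representation stability for $n\ge4k$, for both $W_n$ and $S_n$, settling a conjecture of Church and Farb [CF]. In [W2] she showed that $H^k_\bullet$ is an $\mathrm{FI}_{BC}\sharp$-module generated in degree at most $2k$. This again gives the range $n\ge4k$, and with Pieri's rule it gives $N_k(\nu)\le 2k+|\nu|$. These are the best bounds I know of in the literature. Wilson also proved that the characters are given by character polynomials, and left their computation for $k\ge3$ as an open problem [W2].

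For the ordinary pure braid groups, Hersh and Reiner [HR] improved the range $4k$ to the sharp range $3k+1$. For the pure virtual braid groups, Lee [Le] proved the range $4k$.

### New results

**Theorem 1 (sharp ranges).**

(a) *For $W_n$, the weights that occur in degree $k$ are $1,\dots,2k$. The largest onset in weight $d$ is exactly $k+d$. The sequence $H^k_n$ is uniformly representation stable for $n\ge 3k$, and $3k$ cannot be lowered.*

(b) *For $S_n$, the weights that occur in degree $k$ are $0,\dots,2k$. The largest onset in weight $d$ is exactly $\min(d+\lceil 3k/2\rceil,\,3k+1)$. The sequence $H^k_n$ is uniformly representation stable for $n\ge 3k+1$, and $3k+1$ cannot be lowered.*

To state the result for an individual $\nu=(\alpha,\beta)$, put $p_j=\alpha'_j$ and $q_j=\beta_j$. For integer sequences with $0\le x_j\le p_j$ and $0\le y_j\le q_j$, define the *cost*
$$\kappa(x,y)=\sum_j\Big(x_j(x_j-1)+y_j^2+\max(p_j-x_j,\;q_j-y_j)\Big).$$
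Since $\kappa(0,0)\le|\nu|$, for $k\ge|\nu|$ we may define
$$\sigma_k(\nu)=\max\Big\{\sum_j(x_j+y_j)\;:\;\kappa(x,y)\le k\Big\}.$$

**Theorem 2 (exact onsets for $W_n$).** *Let $\nu=(\alpha,\beta)$ have positive weight. If $k\not\equiv|\beta|\pmod 2$, then $\nu$ does not occur in degree $k$. Suppose that $k\equiv|\beta|\pmod2$.*

(a) *$\nu$ occurs with onset $k+|\nu|$ if and only if $k\ge\alpha_1$ and $k\ge\sum_j\big(p_j(p_j-1)+q_j^2\big)$.*

(b) *If $k\ge|\nu|$, then $\nu$ occurs, and*
$$N_k(\nu)=k+\Big\lfloor\frac{|\nu|+\sigma_k(\nu)}2\Big\rfloor .$$

For example, $\nu=(\varnothing,(3))$ has onsets $5,7,9,12$ in degrees $3,5,7,9$.

For a partition $\rho$, let $J(\rho)$ be the largest size of a partition $\lambda$ such that the product of Schur functions $s_\lambda s_{\lambda'}$ contains some $s_\theta$ with $\bar\theta\subseteq\rho$. We show in Section 5 that $1\le J(\rho)\le|\rho|+1$, and that $J(\rho)=|\rho|+1$ if $\rho_1\le2$.

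**Theorem 3 (exact onsets for $S_n$).** *If a partition $\nu$ occurs in degree $k$, then*
$$N_k(\nu)\le\nu_1+\Big\lfloor\frac{3k+J(\bar\nu)}2\Big\rfloor .$$
*If $k\ge|\nu|$, then $\nu$ occurs and equality holds.*

For $w\in W_n$, let $X_d$ and $Y_d$ be the numbers of positive and negative $d$-cycles of $w$. Put
$$P_d=\sum_{r\mid d}r\big(X_r+(-1)^{d/r}Y_r\big),\qquad Q_d=P_d-d(X_d-Y_d).$$

**Theorem 4 (character polynomials).** *For all $n$ and all $w\in W_n$,*
$$\sum_{k\ge0}(-t)^k\operatorname{tr}(w\mid H^k_n)=\prod_{d\ge1}(1-Q_dt^d)\,(1-P_dt^d)^{X_d+Y_d-1}.$$

By transfer, the $W_n$-multiplicity $m^k_n(\nu)$ equals $\dim H^k(\Sigma_n;V(\nu)_n)$. So this twisted cohomology is stable for $n\ge k+|\nu|$, a range of slope one in $k$. Similarly, Theorem 3 with $\nu=\varnothing$ shows that $H^k(\Sigma_n^+;\mathbb Q)$ stabilizes exactly at $n=\lceil3k/2\rceil$. Here $\Sigma_n^+$ is the braid-permutation group, for which [W1] gives the range $4k$. Theorems 1(b) and 3 also hold for the pure virtual braid groups (Remark 11).

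For $k<|\nu|\le2k$ we obtain the sharp bound in each weight and the criterion in Theorem 2(a), but not a formula for every individual onset.

The idea of reading onsets from the first rows of generating representations is due to Hersh and Reiner [HR, §2.2], who refined an argument of Hemmer [He]. Our proof of the bound $3k+1$ follows their strategy. The exact onsets need further arguments, given in Sections 4 and 5.

## 2. Decorated forests

### The forest basis

Our only input about $P\Sigma_n$ is the following theorem of Jensen, McCammond and Meier [JMM], in the form given in [W1, §§4, 6].

The ring $H^*(P\Sigma_n;\mathbb Q)$ is generated by degree-one classes $a_{ij}$, $i\ne j$. Permutations act on the indices. The $j$-th sign change negates the classes $a_{ij}$ and fixes the other generators. For a rooted forest $F$ on $[n]$ with parent function $f$, let
$$\omega_F=\bigwedge_{i\text{ not a root}}a_{i,f(i)},$$
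with sign determined by an ordering of the edges. **The classes $\omega_F$, for forests $F$ with $k$ edges, form a basis of $H^k_n$.**

The stabilization map $H^k_n\to H^k_{n+1}$ adds an isolated vertex, so it is injective. For $n\ge2k$, every forest with $k$ edges on $[n+1]$ has an isolated vertex, so the $S_{n+1}$-translates of the image span. To prove the stable ranges in Theorem 1, it therefore remains to study multiplicities.

### Schur functors

Write $\mathbf S_\lambda$ for Schur functors. We use Pieri's rule and the following standard facts [M, Chapter I; FH].

* **Cauchy formulas.** We have $\operatorname{Sym}^j(A\otimes B)=\bigoplus_{\lambda\vdash j}\mathbf S_\lambda A\otimes\mathbf S_\lambda B$ and $\Lambda^j(A\otimes B)=\bigoplus_{\lambda\vdash j}\mathbf S_\lambda A\otimes\mathbf S_{\lambda'}B$.
* **Littlewood–Richardson rule.** If $\mathbf S_\mu$ occurs in $\mathbf S_\lambda\otimes\mathbf S_\eta$, then $\lambda,\eta\subseteq\mu$ and $\mu_1\le\lambda_1+\eta_1$. Given $\lambda\subseteq\mu$, some such $\eta$ exists. The diagram obtained by adding the row lengths of $\lambda$ and $\eta$ always occurs, as does the one obtained by adding their column lengths.
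* **Products of highest weight vectors.** In a symmetric algebra, a product of highest weight vectors is a nonzero highest weight vector, and the weights add.

Let $E=\mathbb Qe\oplus L$ and $Z$ be rational vector spaces. Take their dimensions larger than the number of vertices of any forest under consideration. Let $\mathfrak n=\operatorname{Hom}(L,\mathbb Qe)\subset\mathfrak{gl}(E)$. By highest weight theory,
$$(\mathbf S_\mu E)^{\mathfrak n}\cong\mathbf S_{\bar\mu}L\quad\text{as $GL(L)$-modules.}\tag{1}$$

### The algebra of forests

Until Section 5 we work with $W_n$. Call a vertex *even* or *odd* according to the parity of its number of children. The $j$-th sign change negates $\omega_F$ exactly when $j$ is odd in this sense.

Let $H^k_{a,b}\subset H^k_{a+b}$ be spanned by the forests whose odd vertices are the last $b$ vertices. Then
$$H^k_n=\bigoplus_{a+b=n}\operatorname{Ind}_{W_a\times W_b}^{W_n}H^k_{a,b}.$$
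So the irreducible indexed by $(\lambda,\beta)$ has the same multiplicity in $H^k_n$ as the product of Specht modules $[\lambda]\boxtimes[\beta]$ has in $H^k_{|\lambda|,|\beta|}$. By Schur–Weyl duality, this is the multiplicity of $\mathbf S_\lambda E\otimes\mathbf S_{\beta'}Z$ in
$$\mathcal F_k=\bigoplus_{a,b}\big(H^k_{a,b}\otimes\operatorname{sgn}_b\otimes E^{\otimes a}\otimes Z^{\otimes b}\big)_{S_a\times S_b}.$$

Concretely, $\mathcal F=\bigoplus_{k\ge0}\mathcal F_k$ is spanned by isomorphism classes of *decorated* rooted forests. Even vertices carry labels in $E$, odd vertices carry labels in $Z$, and the set of all edges and odd vertices is ordered. A decorated forest is multilinear in its labels and changes sign under an odd reordering.

In every tree,
$$\#\{\text{edges}\}\equiv\#\{\text{odd vertices}\}\pmod2.\tag{2}$$
Thus permuting the components of a forest introduces no sign. Hence, under disjoint union, $\mathcal F$ is the ordinary symmetric algebra $\operatorname{Sym}(\mathcal T)$ on the span $\mathcal T$ of the decorated trees. Grading by the number of edges, we have
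$$\mathcal T_0=E,\qquad\mathcal T_1=Z\otimes E,\qquad\mathcal T_2=(Z\otimes Z\otimes E)\oplus(E\otimes\Lambda^2E).$$
The two summands of $\mathcal T_2$ come from the path rooted at an end and from the root with two leaves.

Put
$$U=\operatorname{Sym}(\mathcal T_{\ge1}),\qquad M=\mathcal T/\mathbb Qe,\qquad R=\operatorname{Sym}(M)=\operatorname{Sym}(L)\otimes U.$$
The group $G=GL(L)\times GL(Z)$ and the Lie algebra $\mathfrak n$ act on $R$, with $\mathfrak n$ acting trivially on the factor $\operatorname{Sym}(L)$. Let $U_k$ be the part of $U$ with $k$ edges. Let $R_{k,c}$ be the part of $R$ with $k$ edges and $c$ trees, and hence with $k+c$ vertices.

**Lemma 5.** *Let $\nu=(\alpha,\beta)$ and $\Delta^k_n(\nu)=m^k_n(\nu)-m^k_{n-1}(\nu)$. Then $\Delta^k_n(\nu)$ is the total multiplicity in $U_k$ of the modules $\mathbf S_\mu E\otimes\mathbf S_{\beta'}Z$ with*
$$n-|\nu|=\mu_1\ge\alpha_1\ge\mu_2\ge\alpha_2\ge\cdots.\tag{3}$$
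*If $n\ge|\nu|+\alpha_1$, this is the multiplicity of $\mathbf S_\alpha L\otimes\mathbf S_{\beta'}Z$ in $(R_{k,n-k})^{\mathfrak n}$.*

*Proof.* Apply Pieri's rule to $\mathcal F_k=\operatorname{Sym}(E)\otimes U_k$. It shows that $m^k_n(\nu)$ counts the constituents $\mathbf S_\mu E\otimes\mathbf S_{\beta'}Z$ of $U_k$ with $n-|\nu|\ge\mu_1\ge\alpha_1\ge\mu_2\ge\cdots$. Subtracting gives the first claim.

By (1), a constituent $\mathbf S_\mu E\otimes\mathbf S_{\beta'}Z$ of $U_k$ contributes $\operatorname{Sym}(L)\otimes\mathbf S_{\bar\mu}L\otimes\mathbf S_{\beta'}Z$ to $R^{\mathfrak n}$. This contains $\mathbf S_\alpha L\otimes\mathbf S_{\beta'}Z$ once if $\alpha_1\ge\mu_2\ge\alpha_2\ge\cdots$, and not at all otherwise. That copy has $\mu_1+|\nu|$ vertices. When this number is $n$, the remaining inequality $\mu_1\ge\alpha_1$ in (3) is our hypothesis. ∎

Two consequences are immediate. If $\nu$ occurs in degree $k$, then $k\equiv|\beta|\pmod 2$ by (2). Also $|\nu|\le|\mu|+|\beta|\le2k$, since a forest with $k$ edges and no isolated vertices has at most $2k$ vertices.

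## 3. The sharp range for $W_n$

The space $\mathcal T$ is spanned by trees whose even vertices are labelled either by $e$ or by vectors of $L$. Call a vertex *special* if its label is in $L$ or $Z$. The number of special vertices is the polynomial degree for the action of $G$.

Define a *grafting map* $g:\mathcal T_i\to\mathcal T_{i+2}$ as follows. The tree $g(T)$ has a new root labelled $e$, whose two children are a new leaf labelled $e$ and the root of $T$. The two new edges come first in the ordering, in that order. The map $g$ commutes with $G$. It also commutes with $\mathfrak n$, because $\mathfrak ne=0$.

On $\mathcal T_0$ we have $g(v)=e\otimes(e\wedge v)$, with kernel $\mathbb Qe$. On $\mathcal T_{\ge1}$ the map $g$ is injective, because grafting sends distinct tree shapes to distinct shapes and creates no new automorphisms. So $g$ induces an injective endomorphism of $M$. For $i\ge0$, put
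$$A_i=g^i(L)\cong L,\qquad B_i=g^i(Z\otimes e)\cong Z.$$
These spaces are killed by $\mathfrak n$. Their trees have $2i$ and $2i+1$ edges, respectively.

**Lemma 6.** *The part of $M$ with no special vertex is zero. The part with exactly one special vertex is $\bigoplus_{i\ge0}(A_i\oplus B_i)$.*

*Proof.* A tree with two sibling leaves labelled $e$ is zero, since swapping them transposes two edges and fixes all odd vertices.

Consider a nonzero tree, and a subtree consisting of one vertex and all its descendants. Suppose that this subtree has no special vertex. Then it is a single leaf. Otherwise its deepest non-leaf would be even, and so would have at least two leaf children labelled $e$. Taking the subtree to be the whole tree proves the first claim.

Now suppose there is exactly one special vertex $v$. Its children are leaves labelled $e$, so it has at most one child. It therefore has none if it is even and one if it is odd. Every proper ancestor of $v$ has one child on the path to $v$. Its other children are leaves labelled $e$, so there is at most one of them. Since the ancestor is even, there is exactly one. So the tree lies in some $A_i$ or $B_i$. ∎

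**Proof of Theorems 1(a) and 2(a).** By Lemma 6, a nonzero forest in $R$ with $|\nu|$ special vertices has at most $|\nu|$ trees. By Lemma 5, $\Delta^k_n(\nu)=0$ for $n>k+|\nu|$. Moreover, weight $0$ does not occur for $k\ge1$.

The part of $R$ with equally many trees and special vertices is
$$\bigotimes_{i\ge0}\operatorname{Sym}(A_i)\otimes\operatorname{Sym}(B_i),$$
and it is killed by $\mathfrak n$. If $k<\alpha_1$, then $\Delta^k_{k+|\nu|}(\nu)=0$ by (3). If $k\ge\alpha_1$, then Lemma 5 and the Cauchy formula give
$$\Delta^k_{k+|\nu|}(\nu)=[t^k]\;s_\alpha(1,t^2,t^4,\dots)\,s_{\beta'}(t,t^3,t^5,\dots).$$
By the principal specialization formula [M, I.3, Example 2], this series equals
$$t^{\sum_j(p_j(p_j-1)+q_j^2)}\prod_h(1-t^{2h})^{-1},$$
where $h$ runs over the hook lengths of $\alpha$ and $\beta$. Since $|\nu|>0$, some hook has length $1$. Theorem 2(a) follows.

In particular, a pair $\nu=((a),(1^b))$ of positive weight has onset $k+a+b$ whenever $a,b\le k$ and $b\equiv k\pmod2$. Every $d$ with $1\le d\le2k$ is such a sum $a+b$. Indeed, take $b=k$ if $d\ge k$, and take $b\in\{0,1\}$ of the right parity otherwise. This proves Theorem 1(a). ∎

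## 4. Exact onsets for $W_n$

Fix $\nu=(\alpha,\beta)$ with $k\ge|\nu|\ge1$ and $k\equiv|\beta|\pmod 2$. Write $\sigma_k=\sigma_k(\nu)$, and put
$$\mathbf S_\nu=\mathbf S_\alpha L\otimes\mathbf S_{\beta'}Z,\qquad c^*=\lfloor(|\nu|+\sigma_k)/2\rfloor.$$
Note that $p_j$ and $q_j$ are the column lengths of the two diagrams in $\mathbf S_\nu$.

**Lemma 7.**

(i) *For every integer $m\ge|\nu|$ we have $\sigma_{m+1}\le\sigma_m+1$.*

(ii) *The maximum defining $\sigma_k$ is attained at a point with $x_j\ge\min(p_j,2)$ and $y_j\ge\min(q_j,1)$ for all $j$.*

*Proof.* If all $x_j\le2$ and all $y_j\le1$, then $x_j(x_j-1)+y_j^2\le x_j+y_j$, and so $\kappa(x,y)\le|\nu|$. On the other hand, lowering a coordinate $x_j\ge3$ or $y_j\ge2$ by one reduces the cost by at least $2$.

A point of cost $m+1>|\nu|$ therefore has a coordinate that can be lowered to give cost at most $m$. This proves (i).

For (ii), call $\min(p_j,2)$ and $\min(q_j,1)$ the *base values*. The point with these coordinates has cost at most $|\nu|\le k$. So if a maximizer has a coordinate below its base value, it has another above its base value. Raising the first by one increases the cost by at most $2$. Lowering the second by one decreases it by at least $2$. We obtain a maximizer closer to the base point, and repeating this proves (ii). ∎

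### The upper bound

**Proposition 8.** *If $\mathbf S_\nu$ occurs in $R_{k,c}$, then $c\le c^*$.*

*Proof.* By Lemma 6, as a $G$-module,
$$M=\bigoplus_i(A_i\oplus B_i)\;\oplus\;(Z\otimes L)\;\oplus\;C.$$
Here $Z\otimes L\subset\mathcal T_1$, and $C$ is spanned by the trees with at least two special vertices and at least two edges. Split $C$ by numbers of edges and special vertices, and expand $R=\operatorname{Sym}(M)$ accordingly.

By the Cauchy formula and Pieri's rule, any copy of $\mathbf S_\nu$ arises in three steps.

1. Start with $\mathbf S_\lambda L\otimes\mathbf S_\lambda Z\subset\operatorname{Sym}^{|\lambda|}(Z\otimes L)$. This uses $|\lambda|$ trees and $|\lambda|$ edges.
2. For each $i$, add a horizontal strip to the first diagram using $A_i$, and one to the second diagram using $B_i$. Each added box uses one tree.
3. Enlarge the diagrams to $\alpha$ and $\beta'$ using trees from $C$.

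Suppose that step 2 adds $x_j$ and $y_j$ boxes to the $j$-th columns of the two diagrams, and put $s=\sum_j(x_j+y_j)$. Each strip meets a column at most once. So step 2 uses at least $\sum_j(x_j(x_j-1)+y_j^2)$ edges. Also $\lambda'_j\le\min(p_j-x_j,q_j-y_j)$.

Suppose that the trees in step 3 have $z$ special vertices in total, and that $h$ of these trees have at least three special vertices. Then step 3 uses at most $(z-h)/2$ trees and at least $z-h$ edges. Since $|\nu|=s+2|\lambda|+z$, we get
$$c\le s+|\lambda|+\frac{z-h}2=\frac{|\nu|+s-h}2.$$
Moreover,
$$|\lambda|+z=\sum_j\big((p_j-x_j)+(q_j-y_j)-\lambda'_j\big)\ge\sum_j\max(p_j-x_j,q_j-y_j).$$
Counting edges now gives $k\ge\kappa(x,y)-h$. Hence $s\le\sigma_{k+h}\le\sigma_k+h$ by Lemma 7(i), and $c\le c^*$. ∎

### The lower bound

**Proposition 9.** *$\mathbf S_\nu$ occurs in $(R_{k,c^*})^{\mathfrak n}$.*

*Proof.* We construct highest weight vectors for one or two columns at a time and multiply them.

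**Step 1: building blocks.** Write $E\otimes\Lambda^2E=K\oplus\Lambda^3E$ with $K=\mathbf S_{(2,1)}E$. Then $A_1=K^{\mathfrak n}$. Consider the following subspaces of $M$, all killed by $\mathfrak n$.

| Subspace | $G$-module | Edges |
|---|---|---|
| $C_+=(\Lambda^3E)^{\mathfrak n}$ | $\Lambda^2L$ | 2 |
| $C_-=\Lambda^2Z\otimes e$ | $\Lambda^2Z$ | 2 |
| $C'_-=\operatorname{Sym}^2Z\otimes e$ | $\operatorname{Sym}^2Z$ | 2 |
| $C_0=Z\otimes A_1$ | $L\otimes Z$ | 3 |

Here $C_0$ lies in the summand $Z\otimes E\otimes\Lambda^2E$ of $\mathcal T_3$ in which the root has one child and that child has two leaves.

The sum of these four spaces, the spaces $K$ and $\mathcal T_1$, the $A_i$ with $i\neq1$, and the $B_i$ with $i\ge1$ is direct. So the tensor product of their symmetric algebras embeds in $R$, compatibly with $G$ and $\mathfrak n$.

We need two further families of invariants:
$$\Lambda^lL\otimes\Lambda^{l+1}Z\subset\operatorname{Sym}^{l+1}(\mathcal T_1)^{\mathfrak n},\qquad\mathbf S_{(2,2)}L\subset\operatorname{Sym}^3(K)^{\mathfrak n}.\tag{4}$$
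The first follows from the Cauchy formula and (1).

For the second, by (1) it suffices to show that $\mathbf S_{(5,2,2)}$ occurs in $\operatorname{Sym}^3\circ\,\mathbf S_{(2,1)}$. This may be checked on a three-dimensional space $T$, where $\mathbf S_{(2,1)}T=\mathfrak{sl}(T)\otimes\det$. For $\phi\in\mathfrak{sl}(T)$ and $\xi\in T^*$, the expression $\xi\wedge\xi\phi\wedge\xi\phi^2$ is cubic in each variable and is not identically zero. It gives a nonzero equivariant map
$$\operatorname{Sym}^3\mathfrak{sl}(T)\to\operatorname{Sym}^3T\otimes\det{}^{-1}.$$
After tensoring with $\det^3$, the target is $\mathbf S_{(5,2,2)}T$, as required.

**Step 2: one column.** A *column* is a tuple $(p,q,x,y)$ with $0\le x\le p$ and $0\le y\le q$. Put
$$l=\min(p-x,q-y),\qquad r=(p-x)-(q-y),$$
$$\kappa=x(x-1)+y^2+l+|r|,\qquad\tau=\frac{p+q+x+y}2=x+y+l+\frac{|r|}2.$$
Call the column *admissible* if $y\ge1$ or $l=0$.

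For an admissible column with $r$ even, take the tensor product of the following spaces:

* $A_0,\dots,A_{x-1}$;
* if $y\ge1$, the spaces $B_1,\dots,B_{y-1}$ and the module $\Lambda^lL\otimes\Lambda^{l+1}Z$ from (4);
* $\Lambda^rL\subset\operatorname{Sym}^{r/2}(C_+)$ if $r\ge0$, or $\Lambda^{-r}Z\subset\operatorname{Sym}^{-r/2}(C_-)$ if $r<0$.

This is a tensor product of exterior powers, of total degree $p$ in $L$ and $q$ in $Z$. It has $\kappa$ edges and $\tau$ trees. Therefore
$$\Lambda^pL\otimes\Lambda^qZ\subset(R_{\kappa,\tau})^{\mathfrak n}.\tag{5}$$
The construction uses neither $C'_-$ nor $C_0$, and it uses $K$ only through $A_1$.

**Step 3: pairs of columns with $r$ odd.** Choose a maximizer $(x,y)$ as in Lemma 7(ii). Its columns $(p_j,q_j,x_j,y_j)$ are admissible, because $y_j=0$ forces $q_j=0$. Say that a column with $r$ odd is *positive* or *negative* according to the sign of $r$. A positive column has $p>x$, and hence $x\ge2$.

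*Shorten* a positive column by replacing $p$ with $p-1$, and a negative column by replacing $q$ with $q-1$. The result is admissible and has $r$ even. Its parameters are $\kappa-1$ and $\tau-\frac12$.

Take two columns with $r$ odd, and index their data by $1$ and $2$. We claim that $R^{\mathfrak n}$ contains the irreducible $G$-module with $L$-column lengths $p_1,p_2$ and $Z$-column lengths $q_1,q_2$, using $\tau_1+\tau_2$ trees. The number of edges is $\kappa_1+\kappa_2$ if the signs agree, and $\kappa_1+\kappa_2+1$ otherwise.

* *Both negative.* Multiply the highest weight vectors given by (5) for the shortened columns. Tensor the irreducible module generated by the product with $C'_-$. By Pieri's rule, this can restore one box to each $Z$-column. It adds one tree and two edges.
* *Opposite signs.* Do the same with $C_0$, which adds one tree and three edges.
* *Both positive.* Apply Step 2 to each shortened column, but omit the factor $A_1$, which is present because $x_i\ge2$. This gives $\Lambda^{p_i-2}L\otimes\Lambda^{q_i}Z$ with $\kappa_i-3$ edges and $\tau_i-\frac32$ trees, without using $K$. Multiply the two highest weight vectors, and tensor the resulting irreducible with $\mathbf S_{(2,2)}L$ from (4). Adding column lengths restores two boxes to each $L$-column. This adds three trees and six edges.

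This proves the claim.

**Step 4: assembling the columns.** Pair the positive columns with each other, and the negative columns with each other, as far as possible. If one of each sign remains, pair those two.

If just one column with $r$ odd remains, modify it as follows.

* If $p\ge1$, then $x\ge1$, and we replace $x$ by $x-1$. For a positive column the cost changes by $1-2(x-1)<0$. For a negative column it changes by $-2(x-1)\le0$.
* If $p=0$, then $y\ge1$ and $l=0$, and we replace $y$ by $y-1$. The cost changes by $1-(2y-1)\le0$.

In either case the column stays admissible, $r$ becomes even, and $\tau$ drops by $\frac12$. So (5) applies to it.

Now multiply the highest weight vectors of all the pairs and all the unpaired columns. Since $R$ is a domain, this shows that $\mathbf S_\nu$ occurs in $(R_{k_0,c^*})^{\mathfrak n}$ for some $k_0\le\kappa(x,y)+1\le k+1$. By (2), $k_0\equiv|\beta|\equiv k\pmod2$. Hence $k-k_0$ is even and nonnegative.

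**Step 5: raising the degree.** Extend $g:M\to M$ to a derivation $D$ of $R$. It commutes with $G$ and $\mathfrak n$, preserves the number of trees, and adds two edges.

Since $g$ is injective and of positive degree, the graded space $M$ is a free $\mathbb Q[g]$-module. So $M^{\otimes c}$ is free over $\mathbb Q[g_1,\dots,g_c]$. On $\operatorname{Sym}^cM\subset M^{\otimes c}$, the map $D$ is multiplication by $g_1+\dots+g_c$. It is therefore injective for $c\ge1$.

We have $c^*\ge1$, since $|\nu|\ge1$ and $\sigma_k\ge1$. Applying $D^{(k-k_0)/2}$ completes the proof. ∎

**Proof of Theorem 2(b).** By Lemma 5 and Proposition 8, $\Delta^k_n(\nu)=0$ for $n>k+c^*$. Lemma 7(ii) gives $\sigma_k\ge\alpha_1$. Hence $c^*\ge\alpha_1$, and so $k+c^*\ge|\nu|+\alpha_1$. Lemma 5 and Proposition 9 now give $\Delta^k_{k+c^*}(\nu)>0$. ∎

## 5. The symmetric group

For $S_n$, redefine $\mathcal F_k=\bigoplus_n(H^k_n\otimes E^{\otimes n})_{S_n}$. Now all vertices are labelled by $E$, and only the edges are ordered. Thus $\mathcal F$ is the free graded-commutative algebra on the decorated trees, graded by edges. The space $\mathcal T_i$ is a polynomial functor of $E$ of degree $i+1$, and
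$$\mathcal T_0=E,\qquad\mathcal T_1=E\otimes E,\qquad\mathcal T_2\supseteq E^{\otimes3}.\tag{6}$$
Again $\mathcal F=\operatorname{Sym}(E)\otimes U$, where $U$ is generated by $\mathcal T_{\ge1}$. As in Lemma 5, Pieri's rule gives
$$N_k(\nu)=|\nu|+\max\{\mu_1:\ \mathbf S_\mu E\subset U_k,\ \ \mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\cdots\},\tag{7}$$
and $\nu$ occurs exactly when this set is nonempty.

Separate the trees with one edge from the larger trees. A tree with $i\ge2$ edges has at most $3i/2$ vertices. So $U_k$ is a sum of modules
$$\Lambda^j(E\otimes E)\otimes\Phi(E),\qquad\Phi\text{ homogeneous of degree }v\le\tfrac32(k-j).\tag{8}$$
Conversely, (6) gives
$$\Lambda^j(E\otimes E)\otimes\operatorname{Sym}^i(E^{\otimes3})\subset U_k\qquad\text{whenever }j+2i=k.\tag{9}$$
By the Cauchy formula, a constituent $\mathbf S_\theta E$ of $\Lambda^j(E\otimes E)$ has $\theta_1\le\lambda_1+\lambda'_1$ for some $\lambda\vdash j$. Therefore
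$$\theta_1\le j+\min(j,1),\qquad|\bar\theta|\ge j-1.\tag{10}$$

**Proof of Theorem 1(b).** A constituent $\mathbf S_\mu E$ of (8) has $|\mu|=2j+v\le2k$ and $\mu_1\le j+\min(j,1)+v$. Hence
$$\mu_1\le\lceil3k/2\rceil,\qquad|\mu|+\mu_1\le3k+1.$$
Since $|\nu|\le|\mu|$ in (7), this gives the upper bounds.

The module (9) contains $\mathbf S_\mu E$ with $\mu=(3i)$ if $j=0$, and with $\mu=(3i+j+1,1^{j-1})$ if $j\ge1$.

If $d\le3k/2$, take $j\in\{0,1\}$ with $j\equiv k\pmod 2$. Then $\mu=(\lceil3k/2\rceil)$, so $\nu=(d)$ has onset $d+\lceil3k/2\rceil$.

If $3k/2<d\le2k$, take $j=2d-3k$. Then $|\mu|=d$, and $\nu=\mu$ has onset $|\mu|+\mu_1=3k+1$. ∎

Call $\theta$ a *$j$-witness for $\rho$* if $\mathbf S_\theta E\subset\Lambda^j(E\otimes E)$ and $\bar\theta\subseteq\rho$. By the Cauchy formula, $J(\rho)$ is the largest $j$ for which a witness exists.

The partition $(2)$ is always a $1$-witness, and (10) gives $J(\rho)\le|\rho|+1$. Suppose that $\rho$ has at most two columns, of lengths $a,b\ge0$. Take $\lambda=(a+1,1^b)$ and $\theta=\lambda+\lambda'$. Then $\bar\theta=\rho$, so $J(\rho)=|\rho|+1$.

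**Lemma 10.** *A $j$-witness for $\rho$ exists for every $0\le j\le J(\rho)$. If $\rho\subseteq\pi$, then $J(\pi)\le J(\rho)+|\pi|-|\rho|$.*

*Proof.* Let $\mathbf S_\theta E\subset\Lambda^j(E\otimes E)$ with $j\ge1$. Replace $E$ by $E\oplus\mathbb Q$, and take the part of degree one in the new summand. For every partition $\theta^-$ obtained by deleting one box from $\theta$, we get
$$\mathbf S_{\theta^-}E\subset(E\oplus E)\otimes\Lambda^{j-1}(E\otimes E).$$
So $\theta^-$ contains a diagram occurring in $\Lambda^{j-1}(E\otimes E)$. This proves the first claim.

For the second, we may assume that $\pi$ has one box more than $\rho$. Let $\theta$ be a $j$-witness for $\pi$. If it is not a witness for $\rho$, then the extra box is a removable corner of $\bar\theta$, and hence of $\theta$. Deleting it and applying the previous paragraph gives a $(j-1)$-witness for $\rho$. ∎

**Proof of Theorem 3.** Put $J=J(\bar\nu)$.

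*Upper bound.* Let $\mu$ be as in (7), with $\mathbf S_\mu E$ in a summand (8), and put $h=|\bar\mu|-|\bar\nu|\ge0$. The diagram $\mu$ contains a diagram occurring in $\Lambda^j(E\otimes E)$. So $j\le J(\bar\mu)\le J+h$ by Lemma 10. Also $|\mu|\le(3k+j)/2$. Hence
$$|\nu|+\mu_1=\nu_1+|\mu|-h\le\nu_1+\frac{3k+J-h}2\le\nu_1+\frac{3k+J}2.$$

*Lower bound.* Assume $k\ge|\nu|$. Since also $k\ge1$, we have $J\le|\bar\nu|+1\le k$. Choose $j\in\{J-1,J\}$ with $j\equiv k\pmod2$, and put $i=(k-j)/2$.

Take a $j$-witness $\theta$ for $\bar\nu$. Choose $\eta\subseteq\bar\nu$ such that $\mathbf S_{\bar\nu}$ occurs in $\mathbf S_{\bar\theta}\otimes\mathbf S_\eta$. By (10),
$$2\sum_b\lceil\eta'_b/2\rceil\le|\eta|+\eta_1\le|\bar\nu|-(j-1)+\nu_1\le2i+1.$$
Thus $\sum_b\lceil\eta'_b/2\rceil\le i$.

By (1), $(E^{\otimes3})^{\mathfrak n}$ contains $\mathbb Qe^{\otimes3}\oplus L\oplus\Lambda^2L$. For every $p$, the module $\Lambda^pL$ occurs in $\operatorname{Sym}^{\lceil p/2\rceil}(L\oplus\Lambda^2L)$. Multiply one such highest weight vector for each column of $\eta$, and then multiply by a suitable power of $e^{\otimes3}$. This gives $\mathbf S_\eta L\subset\operatorname{Sym}^i(E^{\otimes3})^{\mathfrak n}$.

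It follows that the $\mathfrak n$-invariants of (9) contain $\mathbf S_{\bar\theta}L\otimes\mathbf S_\eta L$, and hence $\mathbf S_{\bar\nu}L$. By (1), $U_k$ contains some $\mathbf S_\mu E$ with
$$\bar\mu=\bar\nu,\qquad|\mu|=2j+3i=\lfloor(3k+J)/2\rfloor.$$
Since $|\mu|\ge k\ge|\nu|$, we have $\mu_1\ge\nu_1$. So $\mu$ contributes to (7), and $N_k(\nu)\ge|\nu|+\mu_1=\nu_1+|\mu|$. ∎

For $k=2$, Theorem 3 gives the onsets $3,4,5,5$ for $\nu=\varnothing,(1),(2),(1,1)$, and Theorem 1(b) gives overall stabilization at $n=7$. These values agree with the tables in [W1].

**Remark 11.** Lee [Le] showed that the cohomology of the pure virtual braid groups has the same free graded-commutative description, with $\mathcal T_i=E^{\otimes(i+1)}$. This is his plethystic formula for their Frobenius characteristic. The present section uses only (6) and the degrees of the $\mathcal T_i$. Hence Theorems 1(b) and 3 hold verbatim for those groups, which improves Lee's range $4k$ to the sharp range $3k+1$.

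## 6. The characters

The following proof is a signed version of the classical count of rooted trees fixed by a permutation; see [BLL]. We use the weighted Cayley formula [S, §5.3]. Weight a rooted forest on $[m]$ by a factor $z$ for each root and a factor $z_j$ for each child of $j$. Then the total weight of all rooted forests is
$$z(z+z_1+\dots+z_m)^{m-1}.$$

**Proof of Theorem 4.** Write $w\cdot a_{ij}=\epsilon_ja_{\pi(i)\pi(j)}$, with $\pi\in S_n$ and $\epsilon_j=\pm1$. The sign of a cycle $C$ of $\pi$ is $\epsilon(C)=\prod_{j\in C}\epsilon_j$.

Only forests fixed by $\pi$ contribute to the trace. These are the forests whose parent function $f$ has a $\pi$-stable domain and commutes with $\pi$. Such an $f$ sends each cycle $C$ in its domain onto a cycle $C'$. If these cycles have lengths $d$ and $r$, then $r\mid d$, and there are exactly $r$ equivariant maps $C\to C'$.

The element $w$ cyclically permutes the $d$ corresponding exterior factors and multiplies their product by $\epsilon(C')^{d/r}$. So their contribution to the generating function is
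$$(-t)^d(-1)^{d-1}\epsilon(C')^{d/r}=-\epsilon(C')^{d/r}t^d.$$

A partial function on a finite set defines a rooted forest exactly when it cannot be iterated forever from any point. This holds for $f$ if and only if it holds for the induced partial function on the cycles of $\pi$. Cycle lengths never increase under $f$. So the choices for different $d$ are independent. For each $d$ we choose a rooted forest on the set of $d$-cycles, and each root of this forest either lies outside the domain of $f$ or maps to a strictly shorter cycle.

A root therefore has total weight $1-Q_dt^d$. A child of the $d$-cycle $C'$ has weight $-d\,\epsilon(C')t^d$. The weighted Cayley formula gives the factor
$$(1-Q_dt^d)\big(1-Q_dt^d-d(X_d-Y_d)t^d\big)^{X_d+Y_d-1}.$$
This expression equals $1$ when there are no $d$-cycles. Multiplying over $d$ proves the theorem. ∎

For $k=1$ the formula gives $(X_1-Y_1)(X_1+Y_1-1)$, as in [W2]. For $k=2$ it differs by $X_1Y_1(X_1+Y_1-2)$ from the polynomial printed in the introduction of the arXiv version of [W2]. As a direct check, a single sign change negates four of the nine basis elements of $H^2_3$ and fixes the other five. Its trace is therefore $1$, which is the value given by Theorem 4.

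## References

[BLL] F. Bergeron, G. Labelle, P. Leroux, *Combinatorial Species and Tree-like Structures*, Cambridge University Press, 1998.

[CF] T. Church, B. Farb, *Representation theory and homological stability*, Adv. Math. 245 (2013), 250–314; arXiv:1008.1368.

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[He] D. J. Hemmer, *Stable decompositions for some symmetric group characters arising in braid group cohomology*, J. Combin. Theory Ser. A 118 (2011), 1136–1139.

[HR] P. Hersh, V. Reiner, *Representation stability for cohomology of configuration spaces in $\mathbb R^d$*, Int. Math. Res. Not. (2017); arXiv:1505.04196.

[JMM] C. Jensen, J. McCammond, J. Meier, *The integral cohomology of the group of loops*, Geom. Topol. 10 (2006), 759–784.

[Le] P. Lee, *On the action of the symmetric group on the cohomology of groups related to (virtual) braids*, arXiv:1304.4645.

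[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[W1] J. C. H. Wilson, *Representation stability for the cohomology of the pure string motion groups*, Algebr. Geom. Topol. 12 (2012), 909–931; arXiv:1108.1255.

[W2] J. C. H. Wilson, *$\mathrm{FI}_{\mathcal W}$-modules and constraints on classical Weyl group characters*, Math. Z. 281 (2015), 1–42; arXiv:1503.08510.
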